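\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of the LDP for invariant measures]
{A short proof of the large deviation principle for the invariant measures
of the 2D stochastic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brze\'zniak and Cerrai showed that the invariant measures of the
Navier--Stokes equations on a two-dimensional torus, with small additive
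noise, obey a large deviation principle governed by the quasi-potential. We
give a short proof, based on energy estimates over bounded time intervals and
on the large deviation principle for a Gaussian measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

This paper concerns an incompressible viscous fluid on the torus
$\mathbb{T}^2$, stirred by a weak random force. Its velocity solves
\begin{equation}\label{SNSE}
du+\big(Au+B(u)\big)\,dt=\sqrt{\eps}\,Q\,dW,\qquad u(0)=x,
\end{equation}
in the space $H$ of square integrable, divergence free vector fields with
zero mean. Here $A$ is the Stokes operator, $B$ is the convection term, $W$
is a cylindrical Wiener process on $H$, and $Q$ maps $H$ isomorphically onto
$D(A^{\alpha/2})$ for some $\alpha>1$. Precise definitions are given in
Section~\ref{sec-prel}.

For each $\eps>0$, equation \eqref{SNSE} has a unique invariant measure
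$\nu_\eps$; see \cite{Fl,HM,KS} for the ergodic theory. The main theorem of
Brze\'zniak and Cerrai \cite{BC} states that $\{\nu_\eps\}$ satisfies a large
deviation principle (LDP) in $H$ as $\eps\downarrow0$. The action functional
is the quasi-potential $U=\inf_{T>0}U_T$, where $U_T(x)$ is the least energy
$\frac12\int_0^T|\vp|_H^2\,dt$ of a control that steers the skeleton equation
\begin{equation}\label{skeleton}
y'+Ay+B(y)=Q\vp,\qquad y(0)=0,
\end{equation}
exactly to $x$ at time $T$.

Our aim is to derive this theorem from two observations. First, for a large
but fixed $T$, the stationary solution and the solution started from $0$ are
close at time $T$, except on an event whose probability decays in $1/\eps$ at
any prescribed exponential rate. The solution started from $0$ is a
continuous function of a Gaussian variable, so at time $T$ it satisfies the
LDP with functional $U_T$. Both large deviation bounds for $\nu_\eps$ then
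follow from the triangle inequality. Secondly, an explicit linear feedback,
acting at time $t$ on the Stokes modes with eigenvalue below
$(\alpha+2)/(T-t)$, replaces any controlled path by one of duration $T$ with
the same endpoint and almost no extra energy. Hence $U_T\to U$ uniformly on
the level sets of $U$, and these sets inherit compactness from those of
$U_T$. The continuity, the closeness and the feedback bound all come from one
Gronwall estimate, Lemma~\ref{lem-basic}.

Let us compare this with earlier work. The proof in \cite{BC} follows the
scheme of Sowers \cite{So} and of Cerrai and R\"ockner \cite{CR}. It needs a
path space LDP that is uniform over bounded sets of initial data, a
decomposition of paths according to their visits to a small ball, and two
compactness arguments by contradiction. It also needs a regularity theory in
$D(A^{(1+\alpha)/2})$ for the skeleton equation on $(-\infty,0]$, extending
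that of \cite{BCF}. The same scheme is adapted to other settings in
\cite{Mar,CP,LLSW}. Bai, Feng and Zhao \cite{BFZ} have recently shortened
its upper bound. Their criterion still uses the uniform LDP and compactness
of paths with an infinite past, and the approximation of such paths by finite
ones is a hypothesis to be checked in each model.

Closest to our first observation is the work of Liu, Tang and Zhang
\cite{LTZ}, who also exploit the decay of the difference of two solutions.
They construct the stationary solution on the whole time axis and prove an
LDP for it by the weak convergence method, approximating the controlled
stochastic equations by equations on finite intervals. Their functional is an
infimum over paths with an infinite past. It is matched with the
quasi-potential through the uniqueness of rate functions, which presupposes
the theorem of \cite{BC}. Contraction of controlled paths is also used by
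Wang and Yang \cite{WYa}, for reaction--diffusion equations and with a
quasi-potential defined by approximate endpoints. These papers cover
multiplicative noise, which we do not consider. On the other hand, the proof
below needs no uniform LDP, no controlled stochastic equation, no path with
an infinite past and no regularity beyond the energy space.

The tools we combine are not ours. The first observation is an instance of
exponentially good approximation \cite[Section 4.2.2]{DZ}. Contraction of
Navier--Stokes solutions driven by the same weak noise goes back at least to
Mattingly \cite{Mat}, and the exponential martingale estimates are standard
\cite{HM,KS}. Damping the low modes of a difference of solutions rests on the
idea of Foias and Prodi \cite{FP}. Reaching a target exactly by sending the
frequency threshold to infinity in finite time is the strategy of Lebeau and
Robbiano \cite{LR}; see Xiang \cite{Xi} for finite time feedback
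stabilization of the Navier--Stokes equations. Drifts that blow up at the
terminal time are familiar from coupling proofs of Harnack inequalities
\cite{WYu}.

The paper is arranged as follows. Section~\ref{sec-prel} fixes the notation
and states the two general facts about large deviations that we use.
Section~\ref{sec-skeleton} contains the Gronwall estimate. In
Section~\ref{sec-LDP} we treat the solution started from $0$, discuss the
quasi-potential and state the main result, Theorem~\ref{thm-main}.
Section~\ref{sec-exp} proves the first observation, and
Sections~\ref{sec-lower} and~\ref{sec-upper} deduce the two bounds. The
feedback is constructed in Section~\ref{sec-feedback}.

\section{Notation and preliminaries}\label{sec-prel}

Let $H$ be the space of divergence free fields in
$L^2(\mathbb{T}^2;\mathbb{R}^2)$ with zero mean, and let
$V=H\cap H^1(\mathbb{T}^2;\mathbb{R}^2)$. We write $|\cdot|$ for the norm of
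$H$ and $\|u\|=|\nabla u|_{L^2}$ for that of $V$. The bracket
$\lb\cdot,\cdot\rb$ denotes both the scalar product of $H$ and the duality
between $V'$ and $V$. The Stokes operator $A$ is the self-adjoint operator in
$H$ with quadratic form $\|u\|^2$. It has an orthonormal basis of
eigenvectors, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ and
$\lambda_k\asymp k$. In particular $\|u\|^2\ge\lambda_1|u|^2$.

For $u,v,w\in V$ set
$\lb B(u,v),w\rb=\int_{\mathbb{T}^2}(u\cdot\nabla)v\cdot w$ and
$B(u)=B(u,u)$. Integration by parts, H\"older's inequality and
Ladyzhenskaya's inequality give
\begin{equation}\label{B-basic}
\begin{gathered}
\lb B(u,v),w\rb=-\lb B(u,w),v\rb,\\
|\lb B(u,v),w\rb|\le|u|_{L^4}\|v\|\,|w|_{L^4},\qquad
|u|_{L^4}^2\le c_0|u|\,\|u\|.
\end{gathered}
\end{equation}
Since $B(y+r)-B(y)=B(y+r,r)+B(r,y)$, it follows that
\begin{equation}\label{B-diff}
|\lb B(y+r)-B(y),r\rb|\le c_0\|y\|\,|r|\,\|r\|,\qquad y,r\in V.
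\end{equation}
All solutions are understood in the energy space
\[
E_T=C([0,T];H)\cap L^2(0,T;V),
\]
with the equations holding in $V'$. This is a separable Banach space. By
\eqref{B-basic}, it embeds continuously in $L^4(0,T;L^4)$, and
$|B(u,v)|_{V'}\le|u|_{L^4}|v|_{L^4}$. Therefore
\begin{equation}\label{B-cont}
B:E_T\times E_T\to L^2(0,T;V')\quad\text{is a bounded bilinear map.}
\end{equation}

As in \cite{BC}, the square root $Q$ of the covariance of the noise is an
isomorphism of $H$ onto $D(A^{\alpha/2})$, where $\alpha>1$ is arbitrary. It
need not commute with $A$. Since $\sum_k\lambda_k^{-\alpha}<\infty$, the
operator $Q$ is Hilbert--Schmidt in $H$. We put $\tau=\Tr Q^2$ and
$q=\lambda_1^{-1}\|Q\|_{\mathcal{L}(H)}^2$. Then, for some constant $c_Q$,
\begin{equation}\label{Q}
|Qu|^2\le q\|u\|^2\quad(u\in V),\qquad
|Q^{-1}u|\le c_Q|A^{\alpha/2}u|\quad(u\in D(A^{\alpha/2})).
\end{equation}

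A family $\{m_\eps\}$ of probability measures on a separable Banach space $E$
satisfies the LDP with speed $\eps$ and action functional
$I:E\to[0,\infty]$ if the following conditions hold.
\begin{enumerate}
\item For every $s>0$, the level set $\{I\le s\}$ is compact.
\item For all $\bar x\in E$ and $\delta,\gamma>0$, and all small $\eps$,
\[
m_\eps\big(|x-\bar x|_E<\delta\big)\ge e^{-(I(\bar x)+\gamma)/\eps}.
\]
\item For all $s,\delta,\gamma>0$, and all small $\eps$,
\[
m_\eps\big(\dist(x,\{I\le s\})\ge\delta\big)\le e^{-(s-\gamma)/\eps}.
\]
\end{enumerate}
Given (1), conditions (2) and (3) are equivalent to the usual bounds for open
and closed sets \cite[Chapter 3, \S3]{FW}. The speed will always be $\eps$.
We use two classical results.

\smallskip\noindent
\emph{The Gaussian LDP} (\cite[Section 3.4]{DS}, \cite[Chapter 4]{Le}). If
$Z$ is a centred Gaussian variable in $E$, the laws of $\sqrt\eps Z$ satisfy
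the LDP. The functional is half the squared Cameron--Martin norm, that is,
\begin{equation}\label{CM}
J(z)=\inf\big\{\tfrac12\E\,\xi^2:\ \xi\in L^2(\Omega),\ \E[\xi Z]=z\big\},
\qquad\inf\emptyset=\infty.
\end{equation}

\smallskip\noindent
\emph{The contraction principle} (\cite[Theorem 4.2.1]{DZ}). If $\{m_\eps\}$
satisfies the LDP in $E$ with functional $J$, and $\Gamma:E\to H$ is
continuous, then $\{m_\eps\circ\Gamma^{-1}\}$ satisfies the LDP in $H$ with
functional $x\mapsto\inf\{J(z):\Gamma(z)=x\}$.

\section{The skeleton equation and its perturbations}\label{sec-skeleton}

For $\mu\ge0$, let $(\mu-A)^+$ be the finite rank operator that multiplies
the $k$-th eigenvector of $A$ by $\max(\mu-\lambda_k,0)$, and put
\[
A_\mu=A+(\mu-A)^+.
\]
The eigenvalues of $A_\mu$ are $\max(\lambda_k,\mu)$. Thus
\begin{equation}\label{A-mu}
A_{\lambda_1}=A,\qquad 2\lb A_\mu r,r\rb\ge\|r\|^2+\mu|r|^2,\quad r\in V.
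\end{equation}

\begin{lemma}\label{lem-basic}
Let $y\in E_T$, $h\in L^2(0,T;V')$ and $r_0\in H$, and let
$\mu:[0,T]\to[0,\infty)$ be continuous. Then the problem
\begin{equation}\label{eq-r}
r'+A_{\mu(t)}r+B(y+r)-B(y)=h,\qquad r(0)=r_0,
\end{equation}
has a unique solution $r\in E_T$. With $c_1=4c_0^2$, for all $t\le T$,
\begin{equation}\label{basic}
|r(t)|^2\le e^{c_1\int_0^t\|y\|^2d\sigma}
\Big(e^{-\int_0^t\mu\,d\sigma}|r_0|^2+4\int_0^t|h|_{V'}^2\,d\sigma\Big).
\end{equation}
\end{lemma}

\begin{proof}
Recall that a function $r\in L^2(0,T;V)$ with $r'\in L^2(0,T;V')$ belongs to
$E_T$ and satisfies $\frac{d}{dt}|r|^2=2\lb r',r\rb$
\cite[Lemma III.1.2]{Te}. By \eqref{B-cont}, this applies to any solution of
\eqref{eq-r}. From \eqref{A-mu} and \eqref{B-diff} we get
\[
\frac{d}{dt}|r|^2+\|r\|^2+\mu|r|^2
\le2c_0\|y\|\,|r|\,\|r\|+2|h|_{V'}\|r\|.
\]
Using $2ab\le4a^2+b^2/4$ twice, we obtain
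\begin{equation}\label{basic-diff}
\frac{d}{dt}|r|^2+\frac12\|r\|^2
\le\big(c_1\|y\|^2-\mu\big)|r|^2+4|h|_{V'}^2,
\end{equation}
and Gronwall's lemma gives \eqref{basic}. If $r_1$ and $r_2$ are two
solutions, then $r_1-r_2$ solves \eqref{eq-r} with $y+r_2$ in place of $y$
and with $h=0$, $r_0=0$. So $r_1=r_2$ by \eqref{basic}.

Existence follows by the usual Galerkin argument \cite[Section III.3]{Te}.
The approximations built on the eigenvectors of $A$ satisfy
\eqref{basic-diff}. They are therefore bounded in $E_T$, and by
\eqref{B-cont} their derivatives are bounded in $L^2(0,T;V')$. By the
Aubin--Lions lemma, a subsequence converges weakly in $L^2(0,T;V)$ and
strongly in $L^2(0,T;H)$, hence strongly in $L^2(0,T;L^4)$. The quadratic
term then converges in $L^1(0,T;V')$, and the limit solves \eqref{eq-r}.
\end{proof}

Taking $y=0$ and $\mu=\lambda_1$, we see that \eqref{skeleton} has a unique
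solution $y_\vp\in E_T$ for every $\vp\in L^2(0,T;H)$. As
$\lb B(y_\vp),y_\vp\rb=0$ and
$2\lb Q\vp,y_\vp\rb\le q|\vp|^2+\|y_\vp\|^2$, it satisfies
\begin{equation}\label{energy}
|y_\vp(t)|^2+\int_0^t\|y_\vp\|^2\,d\sigma\le q\int_0^t|\vp|^2\,d\sigma,
\qquad t\le T.
\end{equation}

\section{The quasi-potential and the LDP}\label{sec-LDP}

We recall the basic facts about \eqref{SNSE}; see \cite{Fl} and
\cite[Section 2.4]{KS}. For every $x\in H$ there is a unique adapted solution
$u^x_\eps$ whose paths lie in $E_T$ for all $T$. These solutions form a
Markov family, and $u=u_\eps^x$ obeys It\^o's formula
\begin{equation}\label{Ito}
d|u|^2=\big(\eps\tau-2\|u\|^2\big)\,dt+2\sqrt\eps\,\lb Qu,dW\rb.
\end{equation}
The only property of $\nu_\eps$ that we use is its invariance: for every
Borel set $G\subset H$,
\begin{equation}\label{invariance}
\nu_\eps(G)=\int_H\Prob\big(u_\eps^x(T)\in G\big)\,\nu_\eps(dx),\qquad T>0.
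\end{equation}

For $x\in H$ define
\[
U_T(x)=\inf\Big\{\frac12\int_0^T|\vp|^2\,dt:\
\vp\in L^2(0,T;H),\ y_\vp(T)=x\Big\},\qquad
U(x)=\inf_{T>0}U_T(x).
\]
Then $U$ is the quasi-potential, as defined in \cite[Section 1]{BC}. Since a
trajectory determines its control, $U(x)$ is also the infimum of the action
$\frac12\int_0^T|Q^{-1}(y'+Ay+B(y))|^2\,dt$ over all $T>0$ and all
trajectories from $0$ to $x$. A trajectory can wait at $0$ at no cost, so
\begin{equation}\label{monotone}
U_T(x)\downarrow U(x)\quad\text{as }T\uparrow\infty.
\end{equation}

We need large deviations for \eqref{SNSE} only at one time and for one
initial condition. The result and the method are known, see for instance
\cite{BCF,CP}, and we include the proof.

\begin{proposition}\label{prop-finite}
For every $T>0$, the laws of $u^0_\eps(T)$ satisfy the LDP in $H$ with
functional $U_T$. In particular, $U_T$ has compact level sets.
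\end{proposition}

\begin{proof}
Since $Q$ is Hilbert--Schmidt, the solution
$Z(t)=\int_0^te^{-(t-\sigma)A}Q\,dW(\sigma)$ of the linear equation is a
centred Gaussian variable in $E_T$. The variables $\lb Z(t),a\rb$, $a\in H$,
belong to the closed subspace of $L^2(\Omega)$ formed by the Wiener integrals
$\xi_\vp=\int_0^T\lb\vp,dW\rb$, $\vp\in L^2(0,T;H)$. Projecting $\xi$ onto
this subspace does not change $\E[\xi Z]$, so in \eqref{CM} it suffices to
take $\xi=\xi_\vp$. By the It\^o isometry,
\[
\E\,\xi_\vp^2=\int_0^T|\vp|^2\,dt,\qquad
\E[\xi_\vp Z(t)]=\int_0^te^{-(t-\sigma)A}Q\vp(\sigma)\,d\sigma=:z_\vp(t).
\]
Hence the laws of $\sqrt\eps Z$ satisfy the LDP in $E_T$ with functional
$J(z)=\inf\{\frac12\int_0^T|\vp|^2dt:z_\vp=z\}$.

For $z\in E_T$, let $v\in E_T$ be the solution of
\[
v'+Av+B(v+z)=0,\qquad v(0)=0,
\]
which is \eqref{eq-r} with $y=z$, $h=-B(z)$ and $\mu=\lambda_1$. Put
$\Gamma(z)=v(T)+z(T)$. By uniqueness, $\Gamma(\sqrt\eps Z)=u^0_\eps(T)$ and
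$\Gamma(z_\vp)=y_\vp(T)$. In view of the contraction principle, it remains to
show that $\Gamma:E_T\to H$ is continuous.

Let $z_n\to z$ in $E_T$, and let $v_n$ correspond to $z_n$. Then $v_n-v$
solves \eqref{eq-r} with
\[
y=v+z_n,\qquad h=B(v+z)-B(v+z_n),\qquad\mu=\lambda_1,\qquad r_0=0.
\]
Here $y$ stays bounded in $E_T$, and $h\to0$ in $L^2(0,T;V')$ by
\eqref{B-cont}. So $v_n(T)\to v(T)$ by \eqref{basic}.
\end{proof}

The next lemma says that the convergence \eqref{monotone} is uniform on each
level set $K_s=\{x\in H:U(x)\le s\}$. Its proof depends only on
Sections~\ref{sec-prel} and~\ref{sec-skeleton}, and is given in
Section~\ref{sec-feedback}.

\begin{lemma}\label{lem-horizon}
For every $s>0$ there is $C_s>0$ such that
\[
\sqrt{2U_T(x)}\le\sqrt{2U(x)}+C_s\,T^{-(1+\alpha)/2},\qquad x\in K_s,\ T>0.
\]
\end{lemma}

\begin{theorem}\label{thm-compact}
For every $s>0$, the set $K_s$ is compact in $H$.
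\end{theorem}

\begin{proof}
We have
\[
K_s=\bigcap_{T>0}\Big\{x\in H:\
\sqrt{2U_T(x)}\le\sqrt{2s}+C_s\,T^{-(1+\alpha)/2}\Big\}.
\]
Indeed, the inclusion $\subset$ is Lemma~\ref{lem-horizon}, and the opposite
one follows from $U\le U_T$ by letting $T\to\infty$. Each set on the right is
compact by Proposition~\ref{prop-finite}.
\end{proof}

We can now state the theorem of Brze\'zniak and Cerrai.

\begin{theorem}\label{thm-main}
Let $\alpha>1$. As $\eps\downarrow0$, the invariant measures $\nu_\eps$ of
\eqref{SNSE} satisfy the LDP in $H$ with speed $\eps$ and action functional
$U$.
\end{theorem}

Condition (1) of the definition is Theorem~\ref{thm-compact}. Conditions (2)
and (3) are Theorems~\ref{thm-lower} and~\ref{thm-upper} below.

\section{Exponential estimates}\label{sec-exp}

Both bounds rest on the following comparison of solutions driven by the same
noise.

\begin{theorem}\label{thm-approx}
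For all $\delta,s>0$ there is $T_0=T_0(\delta,s)>0$ such that, for each fixed
$T\ge T_0$ and all small $\eps$,
\begin{equation}\label{approx}
\int_H\Prob\big(|u^x_\eps(T)-u^0_\eps(T)|\ge\delta\big)\,\nu_\eps(dx)
\le e^{-s/\eps}.
\end{equation}
\end{theorem}

We first prove two tail estimates. What matters in \eqref{tail-u} is that the
coefficient of $1/\eps$ does not depend on $T$.

\begin{lemma}\label{lem-tails}
Let $\kappa=1/(2q)$. For all $\eps,T,R>0$,
\begin{align}
\Prob\Big(\int_0^T\|u^0_\eps\|^2\,dt>R\Big)
&\le e^{\kappa\tau T}\,e^{-\kappa R/\eps},\label{tail-u}\\
\nu_\eps\big(|x|^2>R\big)
&\le e^{\kappa\tau/\lambda_1}\,e^{-\kappa R/\eps}.\label{tail-nu}
\end{align}
\end{lemma}

\begin{proof}
Let $u=u_\eps^x$ and $\theta\in\{0,\lambda_1\}$. For $t\le T$ put
\[
\rho(t)=e^{-\theta(T-t)},\qquad M_t=2\sqrt\eps\int_0^t\rho\,\lb Qu,dW\rb.
\]
Since $\rho\le1$, the first inequality in \eqref{Q} shows that the quadratic
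variation of $M$ satisfies
$\frac{\kappa}{2\eps}[M]_T\le\int_0^T\rho\|u\|^2dt$. Computing
$d(\rho|u|^2)$ from \eqref{Ito}, we therefore find
\[
|u(T)|^2+\int_0^T\rho\,\big(\|u\|^2-\theta|u|^2\big)\,dt
\le e^{-\theta T}|x|^2+\eps\tau\int_0^T\rho\,dt
+M_T-\frac{\kappa}{2\eps}[M]_T.
\]
Denote the left side by $X$. The process
$\exp(\frac\kappa\eps M_t-\frac{\kappa^2}{2\eps^2}[M]_t)$ is a positive local
martingale starting from $1$, so its mean is at most $1$. By Markov's
inequality,
\[
\Prob(X>R)\le\exp\Big(\frac\kappa\eps e^{-\theta T}|x|^2
+\kappa\tau\int_0^T\rho\,dt-\frac{\kappa R}{\eps}\Big).
\]
For $\theta=0$ and $x=0$ this gives \eqref{tail-u}. For $\theta=\lambda_1$ we
have $X\ge|u(T)|^2$ and $\int_0^T\rho\,dt\le1/\lambda_1$, so
\[
\limsup_{T\to\infty}\Prob\big(|u_\eps^x(T)|^2>R\big)
\le e^{\kappa\tau/\lambda_1}e^{-\kappa R/\eps},\qquad x\in H.
\]
Now \eqref{tail-nu} follows from \eqref{invariance} and the reverse Fatou
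lemma, the integrands being bounded by $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-approx}]
The noise cancels in the difference $u_\eps^x-u_\eps^0$, which solves
\eqref{eq-r} with $y=u_\eps^0$, $h=0$, $\mu=\lambda_1$ and $r_0=x$. By
\eqref{basic},
\[
|u_\eps^x(T)-u_\eps^0(T)|^2
\le|x|^2\exp\Big(c_1\int_0^T\|u_\eps^0\|^2\,dt-\lambda_1T\Big).
\]
Put $R=(s+1)/\kappa$ and choose $T_0>0$ with
$Re^{c_1R-\lambda_1T_0}<\delta^2$. For $T\ge T_0$, the event in
\eqref{approx} can occur only if $|x|^2>R$ or $\int_0^T\|u_\eps^0\|^2dt>R$.
By Lemma~\ref{lem-tails}, the left side of \eqref{approx} is at most
\[
\big(e^{\kappa\tau/\lambda_1}+e^{\kappa\tau T}\big)\,e^{-(s+1)/\eps},
\]
and this is less than $e^{-s/\eps}$ for small $\eps$.
\end{proof}

\section{Lower bounds}\label{sec-lower}

\begin{theorem}\label{thm-lower}
Let $\bar x\in H$ and $\delta,\gamma>0$. For all small $\eps$,
\[
\nu_\eps\big(|x-\bar x|<\delta\big)\ge e^{-(U(\bar x)+\gamma)/\eps}.
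\]
\end{theorem}

\begin{proof}
We may assume that $s=U(\bar x)+\gamma$ is finite. By \eqref{monotone}, we
can fix $T\ge T_0(\delta/2,s)$ with $U_T(\bar x)<s-\gamma/2$. For every
$x\in H$,
\[
\Prob\big(|u_\eps^x(T)-\bar x|<\delta\big)
\ge\Prob\big(|u_\eps^0(T)-\bar x|<\tfrac\delta2\big)
-\Prob\big(|u_\eps^x(T)-u_\eps^0(T)|\ge\tfrac\delta2\big).
\]
We integrate with respect to $\nu_\eps$ and apply \eqref{invariance},
Proposition~\ref{prop-finite} and Theorem~\ref{thm-approx} to the three terms
in turn. For small $\eps$ this gives
\[
\nu_\eps\big(|x-\bar x|<\delta\big)
\ge e^{-(s-\gamma/2)/\eps}-e^{-s/\eps}\ge e^{-s/\eps}.\qedhere
\]
\end{proof}

\section{Upper bounds}\label{sec-upper}

\begin{theorem}\label{thm-upper}
Let $s,\delta,\gamma>0$. For all small $\eps$,
\[
\nu_\eps\big(\dist(x,K_s)\ge\delta\big)\le e^{-(s-\gamma)/\eps}.
\]
\end{theorem}

\begin{proof}
Fix $T=T_0(\delta/2,s)$. Since $U\le U_T$, we have $\{U_T\le s\}\subset K_s$.
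Hence, for every $x\in H$,
\begin{align*}
\Prob\big(\dist(u_\eps^x(T),K_s)\ge\delta\big)
&\le\Prob\big(\dist(u_\eps^0(T),\{U_T\le s\})\ge\tfrac\delta2\big)\\
&\quad+\Prob\big(|u_\eps^x(T)-u_\eps^0(T)|\ge\tfrac\delta2\big).
\end{align*}
We integrate with respect to $\nu_\eps$ and use \eqref{invariance},
Proposition~\ref{prop-finite} and Theorem~\ref{thm-approx} as before. For
small $\eps$,
\[
\nu_\eps\big(\dist(x,K_s)\ge\delta\big)
\le e^{-(s-\gamma/2)/\eps}+e^{-s/\eps}\le e^{-(s-\gamma)/\eps}.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem-horizon}}\label{sec-feedback}

We keep the last $T$ units of time of a given path, and steer a second path
from $0$ so that the two meet at the final time.

\begin{proof}[Proof of Lemma \ref{lem-horizon}]
Let $x\in K_s$ and $T>0$. Take any control $\vp$, of any duration $T'$, that
steers \eqref{skeleton} from $0$ to $x$ and has energy
$\mathcal{E}=\frac12\int_0^{T'}|\vp|^2dt\le s+1$. By first waiting at $0$, we
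may assume that $T'\ge T$. Translate time so that the control and its
trajectory are defined on $[T-T',T]$, and denote their restrictions to
$[0,T]$ by $\vp$ and $y$. Then $y\in E_T$ solves $y'+Ay+B(y)=Q\vp$. With
$N=2q(s+1)$, estimate \eqref{energy} gives
\[
y(T)=x,\qquad|y(0)|^2\le N,\qquad\int_0^T\|y\|^2\,dt\le N.
\]

Put
\[
p=\alpha+2,\qquad\mu(t)=\frac{p}{T-t},\quad0\le t<T.
\]
Lemma~\ref{lem-basic}, applied on each interval $[0,t]$ with $t<T$, provides
a solution on $[0,T)$ of
\[
r'+Ar+B(y+r)-B(y)=-(\mu(t)-A)^+r,\qquad r(0)=-y(0).
\]
Since $\exp(-\int_0^t\mu\,d\sigma)=((T-t)/T)^p$, estimate \eqref{basic}
yields
\begin{equation}\label{r-decay}
|r(t)|^2\le Ne^{c_1N}\Big(\frac{T-t}{T}\Big)^p.
\end{equation}
The feedback term is a finite combination of eigenvectors of $A$, so it lies
in the range of $Q$. We may thus define a continuous function
$\psi:[0,T)\to H$ by
\[
\psi(t)=-Q^{-1}(\mu(t)-A)^+r(t).
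\]
For every $k$ we have $\lambda_k^{\alpha/2}(\mu-\lambda_k)^+\le\mu^{p/2}$. By
\eqref{Q} and \eqref{r-decay},
\[
|\psi(t)|^2\le c_Q^2\,\mu(t)^p\,|r(t)|^2\le C_s^2\,T^{-p},
\qquad C_s^2:=c_Q^2\,p^p\,Ne^{c_1N}.
\]
The powers of $T-t$ have cancelled, and so
$|\psi|_{L^2(0,T;H)}\le C_sT^{-(1+\alpha)/2}$.

The function $y+r$ vanishes at time $0$ and solves \eqref{skeleton} on
$[0,T)$ with the control $\vp+\psi$. By uniqueness it coincides there with
$y_{\vp+\psi}$, which is continuous on $[0,T]$. Letting $t\uparrow T$ and
using \eqref{r-decay}, we get $y_{\vp+\psi}(T)=y(T)=x$. Consequently,
\[
\sqrt{2U_T(x)}\le|\vp+\psi|_{L^2(0,T;H)}
\le\sqrt{2\mathcal{E}}+C_s\,T^{-(1+\alpha)/2}.
\]
The energy $\mathcal{E}$ can be taken arbitrarily close to $U(x)$. This
proves the lemma and completes the proof of Theorem~\ref{thm-main}.
\end{proof}

\begin{remark}\label{rem-Dirichlet}
The geometry entered only through \eqref{B-basic} and the spectral properties
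of $A$ listed in Section~\ref{sec-prel}. These also hold in a bounded smooth
planar domain with Dirichlet boundary conditions. Theorem~\ref{thm-main} and
its proof therefore remain valid there, for every $\alpha>1$ and with the
exact endpoint condition in the definition of $U$. For earlier results in
bounded domains, see \cite{Mar,LLSW}.
\end{remark}

\end{document}
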